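\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Diff}{\mathrm{Diff}^\infty}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Minimal diffeomorphisms without characteristic measures]{Minimal diffeomorphisms of spheres need not admit characteristic measures}
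\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every odd-dimensional sphere of dimension at least seven carries a minimal smooth diffeomorphism whose centralizer in the homeomorphism group preserves no probability measure.
This settles the smooth case of a question of Frisch and Tamuz, previously answered by systems on the Cantor set.
Our diffeomorphisms have zero entropy and commute with a free, topologically amenable action of a non-abelian free group.
They are found by carrying out approximation by conjugation in a space of commuting pairs.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{characteristic measure} for a homeomorphism $f$ of a compact space is a Borel probability measure preserved by every homeomorphism that commutes with $f$.
The notion is due to Frisch and Tamuz \cite{FT}.
They proved that subshifts of zero entropy have such measures, and asked whether a minimal system can fail to have one (Question 1.5 of \cite{FT}).
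Such a system must be far from uniquely ergodic, and its centralizer must be non-amenable.

On the Cantor set the situation is now well understood.
The centralizer of a minimal system can contain any countable group \cite{CP, Z}.
Frisch, Seward, and Zucker answered the question by constructing a minimal system together with a commuting action of the free group $\IF_2$ that has no invariant measure (Theorem 0.1 of \cite{FSZ}).
Suzuki showed that this action can be made topologically amenable (Corollary 1.2 of \cite{Suz}).
The last two constructions use subshifts over the alphabet $\{0,1\}^{\mathbb N}$, which always offers unused coordinates for the next approximation step.

A manifold offers no such room, and the question remains for minimal diffeomorphisms.
The classical examples of Fathi and Herman \cite{FH}, obtained by the method of Anosov and Katok \cite{AK}, are uniquely ergodic, so they have characteristic measures.
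Minimal diffeomorphisms with many ergodic measures exist \cite{W}.
However, we know of no earlier minimal homeomorphism of a closed manifold, smooth or not, without a characteristic measure.
The purpose of this paper is to construct smooth examples on spheres.

Fix $m\geq 4$ and put $M:=\IS^{2m-1}$.
In Section \ref{subsection:P} we define a non-empty Polish space $\cP$ of pairs $(f,\beta)$, where $f$ is a $C^\infty$ diffeomorphism of $M$ and $\beta$ is an action of $\IF_2$ on $M$ by homeomorphisms commuting with $f$.
Recall that $f$ is \emph{uniformly rigid} if $f^{k_n}\to\id$ uniformly for some sequence $k_n\to\infty$.

\begin{Thm}\label{Thm:generic}
The pairs $(f,\beta)$ with the following properties form a comeager subset of $\cP$.
\begin{enumerate}[\upshape(1)]
\item The action $\beta$ is topologically amenable.
\item The action of $\IZ\times\IF_2$ generated by $f$ and $\beta$ is free.
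\item The diffeomorphism $f$ is uniformly rigid.
\item The diffeomorphism $f$ is minimal.
\end{enumerate}
\end{Thm}

The result announced in the title is an immediate consequence.

\begin{Thm}\label{Thm:main}
For every odd $d\geq 7$, the sphere $\IS^d$ carries a minimal $C^\infty$ diffeomorphism of zero topological entropy that has no characteristic measure.
It can be chosen in any $C^\infty$ neighborhood of the identity.
\end{Thm}
\begin{proof}
Take $(f,\beta)$ as in Theorem \ref{Thm:generic}.
Since $\cP$ contains a pair whose first entry is the identity, we can take $f$ as close to the identity as we wish.
An amenable action of $\IF_2$ has no invariant probability measure, so $f$ has no characteristic measure.
Uniformly rigid homeomorphisms have zero topological entropy \cite{GM}.
\end{proof}

In particular, the theorem of Frisch and Tamuz on zero entropy subshifts has no analogue for diffeomorphisms, even minimal ones.

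Suzuki used his Cantor systems to obtain amenable actions of $\IF_2$ on unital simple AF-algebras (Theorem 1.3 of \cite{Suz}).
His deduction applies to our examples as well, and gives such actions on the projectionless algebras of Connes.

\begin{Cor}
Let $(f,\beta)$ be as in Theorem \ref{Thm:generic}.
Then $A:=C(M)\rtimes_f\IZ$ is a unital simple nuclear stably finite C$^\ast$-algebra whose only projections are $0$ and $1$, and the action of $\IF_2$ on $A$ induced by $\beta$ is amenable.
\end{Cor}
\begin{proof}
The crossed product by a minimal diffeomorphism of a closed connected manifold with $H^1(M;\IZ)=0$ is simple and has no non-trivial projections \cite{Con}.
It is nuclear, and any $f$-invariant probability measure gives it a faithful trace.
Averaging the witnesses for the amenability of $\beta$ over long segments of $f$-orbits shows that $\IZ\times\IF_2$ acts amenably on $M$.
Thus $A\rtimes_{\mathrm r}\IF_2=C(M)\rtimes_{\mathrm r}(\IZ\times\IF_2)$ is nuclear.
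An action of a discrete group on a nuclear C$^\ast$-algebra is amenable exactly when its reduced crossed product is nuclear (Theorem 4.5 of \cite{AD}).
\end{proof}

The Baire category scheme behind Theorem \ref{Thm:generic} is that of \cite{FH}, applied to pairs.
The new difficulty is that the conjugating maps must spread every orbit of a circle action over the whole sphere, while almost commuting with an action of $\IF_2$ that preserves no measure.
We start from the \emph{join} of two amenable actions on smaller spheres.
The join coordinate is invariant, and near either end of the join one of the two factors is almost invisible.
We can therefore change that factor at will on a finite piece of an $\IF_2$-orbit, hide the seam near the appropriate end, and return slowly along the join coordinate.
A similar tapering along the Cayley tree is used in Lemma 3.2 of \cite{Suz}, where it takes place in a convex set of measures.

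\begin{Rem}
The symmetries $\beta(g)$ are constructed only as homeomorphisms, which is the regularity that the definition of a characteristic measure asks for.
Our proof does not make them smooth, and it does not cover $\IS^3$ or $\IS^5$.
It also gives no information on subshifts over finite alphabets.
\end{Rem}

We do not know whether every minimal diffeomorphism has a probability measure that is preserved by its \emph{smooth} centralizer.

\section{Preliminaries}
This section fixes notation and builds the action of $\IF_2$ from which the construction starts.
A general reference for amenable actions is \cite{BO}.

\subsection*{Conventions}
Let $s_1,s_2$ be free generators of $\IF_2$, let $S:=\{s_1^{\pm1},s_2^{\pm1}\}$, and let $|g|$ denote the word length.
The circle $\IT:=\IR/\IZ$ acts on every complex vector space by $R_t v:=e^{2\pi \mathrm{i} t}v$.
An \emph{arc of length $\ell$} is a set of the form $\{R_tx:0\leq t\leq\ell\}$.
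For an integer $q\geq 1$ we put $\Lambda_q:=\IF_2\times(q^{-1}\IZ/\IZ)$.
Smooth means $C^\infty$.
Spheres carry the Euclidean metric, and $\dist$ is the uniform distance between maps.

\subsection{Amenable actions}
An action of $\IF_2$ on a compact space $X$ is \emph{(topologically) amenable} if for every $\varepsilon>0$ there are a finite set $F\subset\IF_2$ and a continuous map $\mu\colon X\to\Prob(F)$ such that
\begin{equation}\label{eq:amenable}
\max_{s\in S}\ \sup_{x\in X}\|\mu(sx)-s_\ast\mu(x)\|_1<\varepsilon.
\end{equation}
We call $\mu$ a \emph{witness}.
Amenability passes to extensions, and all stabilizers of an amenable action are amenable.
An amenable action of $\IF_2$ has no invariant probability measure, because integrating witnesses against such a measure would show that $\IF_2$ is amenable.

We use one further fact (Theorem 5.4.1 of \cite{BO}).
If $L$ is a second countable locally compact group and $P<L$ is a closed, amenable, cocompact subgroup, then every discrete subgroup of $L$ acts amenably on $L/P$.

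\subsection{An amenable action commuting with the circle}
\begin{Lem}\label{Lem:model}
Let $\Sigma$ be the unit sphere of a Hermitian space $V$ of finite dimension $a\geq 2$.
There is an amenable action of $\IF_2$ on $\Sigma$ such that:
\begin{enumerate}[\upshape(i)]
\item each element acts by a diffeomorphism that is smoothly isotopic to the identity;
\item the action commutes with $\IT$, and $\IF_2\times\IQ/\IZ$ acts freely on $\Sigma$.
\end{enumerate}
\end{Lem}
\begin{proof}
Embed $\IF_2$ in $\SL_2(\IR)$ as a Schottky group, so that it is discrete and its non-trivial elements have trace of absolute value greater than $2$.
Identify $V$ with the space of complex binary forms of degree $a-1$, and let $\pi$ be the natural representation of $\SL_2(\IC)$ on it.
Taking zeros identifies the projective space $Y:=\Sigma/\IT$ equivariantly with the space of unordered $(a-1)$-tuples in $\IC\mathrm P^1$.
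By the fact quoted above, $\IF_2$ acts amenably on $\IC\mathrm P^1$.
Averaging a witness over the entries of a tuple shows that it acts amenably on $Y$.
In particular, every stabilizer in this action is cyclic.
For $g\neq 1$, the operator $\pi(g)$ has $a$ distinct real eigenvalues, so $g$ fixes exactly $a$ points of $Y$.

Given $\varphi=(\varphi_1,\varphi_2)\in C^\infty(Y,\IR)^2$, let the generators act on $\Sigma$ by
\[s_k\cdot z:=R_{\varphi_k(\IT z)}\,\frac{\pi(s_k)z}{|\pi(s_k)z|}\qquad(k=1,2).\]
This action commutes with $\IT$.
It extends the action on $Y$, so it is amenable.
It satisfies (i) because $\mathrm{GL}(V)$ is connected and $\varphi$ can be scaled to $0$.

It remains to choose $\varphi$ so as to obtain freeness.
Suppose that $g\neq1$ fixes $y\in Y$.
Consider the Schreier graph of the orbit of $y$, with an edge $(x,k)$ from $x$ to $s_kx$.
The word $g$ traces a loop based at $y$, which defines a $1$-chain $\sum n_{x,k}(x,k)$.
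The fundamental group of the graph is the stabilizer of $y$.
This group is infinite cyclic, so it coincides with the first homology group, and the chain is non-zero.
Therefore
\[L_{g,y}(\varphi):=\sum n_{x,k}\,\varphi_k(x)\]
is a non-zero continuous linear functional of $\varphi$.
Since the eigenvalues of $\pi(g)$ are real, $g$ rotates the circle over $y$ by either $L_{g,y}(\varphi)$ or $L_{g,y}(\varphi)+1/2$.
There are countably many pairs $(g,y)$, so by Baire's theorem some $\varphi$ makes every $L_{g,y}(\varphi)$ irrational.
For this $\varphi$, the group $\IF_2\times\IQ/\IZ$ acts freely.
\end{proof}

\subsection{The join and its two charts}
Write $\IC^m=V_1\oplus V_2$ with $\dim V_1=2$ and $\dim V_2=m-2\geq2$.
Let $\Sigma_i$ be the unit sphere and $D_i$ the open unit ball of $V_i$.
Fix an action on each $\Sigma_i$ as in Lemma \ref{Lem:model}, and extend it to $V_i$ by $g(r\xi):=r\,(g\xi)$ for $r\geq0$ and $\xi\in\Sigma_i$.
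The extended action preserves the norm and is continuous, though in general it is not smooth at the origin.
Define an action $\rho$ of $\IF_2$ on $M\subset V_1\oplus V_2$ by
\[\rho(g)(v_1,v_2):=(gv_1,gv_2).\]
It commutes with $\IT$, and $\IF_2\times\IQ/\IZ$ acts freely on $M$.
Moreover, $\rho$ is amenable.
Indeed, if $\mu_1,\mu_2$ satisfy \eqref{eq:amenable} on $\Sigma_1,\Sigma_2$, then
\[(v_1,v_2)\mapsto |v_1|^2\,\mu_1(v_1/|v_1|)+|v_2|^2\,\mu_2(v_2/|v_2|)\]
satisfies it on $M$, where a term with $v_i=0$ is read as $0$.

Let $\{i,j\}=\{1,2\}$.
For $\xi\in\Sigma_i$ and $w\in D_j$, let $[\xi,w]_i$ be the point of $M$ with $v_i=\sqrt{1-|w|^2}\,\xi$ and $v_j=w$.
This identifies $\Sigma_i\times D_j$ diffeomorphically with the dense open set $M_i:=\{v_i\neq0\}$, and $\IF_2\times\IT$ acts diagonally in these coordinates.
Put $c:=1/\sqrt2$, and let $B_j\subset D_j$ be the closed ball of radius $c$.
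The compact $\IT$-invariant sets $K_i:=[\Sigma_i\times B_j]_i$ cover $M$, and
\begin{equation}\label{eq:charts}
[\xi,c\eta]_1=[\eta,c\xi]_2\qquad\text{for all }\xi\in\Sigma_1,\ \eta\in\Sigma_2.
\end{equation}

\subsection{A space of commuting pairs $\cP$}\label{subsection:P}
Give $\Diff(M)$ the $C^\infty$ topology and $\Homeo(M)$ the topology of uniform convergence.
Both are Polish groups.
We identify an action $\beta$ of $\IF_2$ with $(\beta(s_1),\beta(s_2))\in\Homeo(M)^2$.
Set
\[\cD:=\{(HR_\alpha H^{-1},\,H\rho H^{-1}):H\in\Diff(M),\ \alpha\in\IT\},\]
and let $\cP$ be the closure of $\cD$ in $\Diff(M)\times\Homeo(M)^2$.
Then $\cP$ is a Polish space containing $(\id,\rho)$, and $f$ commutes with $\beta$ for every $(f,\beta)\in\cP$.
The members of $\cD$ with $\alpha\in\IQ/\IZ$ are dense in $\cP$.
They remain dense if finitely many values of $\alpha$ are excluded.

\section{Proof of Theorem \ref{Thm:generic}}
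The first three properties are inherited from $\cD$.

For fixed $\varepsilon$, the existence of a map $\mu$ satisfying \eqref{eq:amenable} is an open condition on $\beta$, and it holds throughout $\cD$.
Hence (1) is generic.

For a non-trivial $(n,g)\in\IZ\times\IF_2$, the absence of fixed points of $f^n\beta(g)$ is an open condition.
It holds for the members of $\cD$ with rational $\alpha$, except when $g=1$ and $n\alpha=0$.
Hence (2) is generic.

For $n\geq1$, the existence of some $k\geq n$ with $\dist(f^k,\id)<1/n$ is an open condition.
It holds for the members of $\cD$ with rational $\alpha$.
Hence (3) is generic.

The rest of the section is devoted to (4).
Call $h\in\Diff(M)$ \emph{$(q,\varepsilon)$-admissible} if it commutes with $R_{1/q}$ and
\[\dist(h\rho(s)h^{-1},\rho(s))<\varepsilon\qquad\text{for all }s\in S.\]
The uniform continuity of $h$ gives the following composition rule.
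\begin{itemize}
\item[$(\ast)$] If $h$ is $(q,\varepsilon)$-admissible, then there is $\varepsilon'>0$ such that $hh'$ is $(q,\varepsilon)$-admissible whenever $h'$ is $(q',\varepsilon')$-admissible and $q$ divides $q'$.
\end{itemize}

Our admissible maps will be supported on towers.
For a finite set $A\subset\Lambda_q$, call $C\subset\Sigma_i$ an \emph{$A$-base} if it is compact and the sets $\lambda C$ $(\lambda\in A)$ are pairwise disjoint.
By freeness, every singleton is an $A$-base.
We also need bases that are large in the following sense.

\begin{Lem}\label{Lem:base}
For $i=1,2$ and every finite set $A\subset\Lambda_q$, there is an $A$-base in $\Sigma_i$ that meets every $\IT$-orbit.
\end{Lem}
\begin{proof}
Put $E:=A^{-1}A\setminus\{1\}$, which is a symmetric set.
A compact set $C$ is an $A$-base exactly when $\lambda C\cap C=\emptyset$ for all $\lambda\in E$.
Since $\Lambda_q$ acts freely, every sufficiently small compact set is an $A$-base.
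We can thus cover $\Sigma_i/\IT$ by compact sets $Y_1,\dots,Y_n$, and choose continuous sections $\gamma_k\colon Y_k\to\Sigma_i$ and numbers $\delta_k>0$, so that each
\[Q_k:=\{R_t\gamma_k(y):y\in Y_k,\ 0\leq t\leq\delta_k\}\]
is an $A$-base.

We construct $A$-bases $\emptyset=C_0\subset C_1\subset\dots\subset C_n$ such that $C_k$ meets each $\IT$-orbit in a finite set and its image in $\Sigma_i/\IT$ contains $Y_k$.
Suppose that $C_{k-1}$ is given.
Since $\Lambda_q$ commutes with $\IT$, the compact set $F:=\bigcup_{\lambda\in E}\lambda C_{k-1}$ meets each $\IT$-orbit in a finite set.
For every $y\in Y_k$ we can therefore find $t_y\in[0,\delta_k]$ and a compact neighborhood $N_y$ of $y$ in $Y_k$ such that $R_{t_y}\gamma_k(N_y)$ misses $F$.
Finitely many of the $N_y$ cover $Y_k$.
Let $C'$ be the union of the corresponding sets $R_{t_y}\gamma_k(N_y)$.
Then $C'$ is an $A$-base because $C'\subset Q_k$, and it misses $F$.
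As $E$ is symmetric, $C_k:=C_{k-1}\cup C'$ is an $A$-base, and it has the other required properties.
The set $C_n$ proves the lemma.
\end{proof}

The next lemma is the heart of the proof.
It says that over a base we may move the fiber coordinate by a large amount while hardly changing $\rho$.

\begin{Lem}\label{Lem:move}
Let $\{i,j\}=\{1,2\}$, $q\geq2$, and $\varepsilon>0$.
There is a finite set $A\subset\Lambda_q$ with the following property.
For every $A$-base $C\subset\Sigma_i$ and every non-empty open set $W\subset D_j$, there is a $(q,\varepsilon)$-admissible $h\in\Diff(M)$ such that:
\begin{enumerate}[\upshape(a)]
\item $h([C\times B_j]_i)\subset[C\times W]_i$;
\item every arc of length $1/q$ in $M$ contains a fixed point of $h$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
|w-w'|\leq3\delta\quad\Longrightarrow\quad\bigl|[\xi,w]_i-[\xi,w']_i\bigr|\leq\varepsilon/2
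\end{equation}
for all $\xi\in\Sigma_i$ and $w,w'\in D_j$.
Choose an integer $N\geq2$ with $e^{-(N-1)\delta}<\delta$, and set
\[A:=\{g\in\IF_2:|g|\leq2N\}\times(q^{-1}\IZ/\IZ).\]
For $\lambda=(g,t)\in\Lambda_q$, write $|\lambda|:=|g|$.
For $\lambda\in A$, put
\[\tau(\lambda):=\delta\min\{|\lambda|,\,2N-|\lambda|\},\qquad
\iota(\lambda):=\begin{cases}1&\text{if }|\lambda|\leq N,\\0&\text{if }|\lambda|>N.\end{cases}\]

Let $C$ and $W$ be given.
By first contracting $B_j$ towards the origin and then moving the resulting small ball into $W$, we obtain a smooth isotopy $(\kappa_u)_{0\leq u\leq1}$ of $D_j$ with $\kappa_0=\id$ and $\kappa_1(B_j)\subset W$.
We take it to be supported in a ball $\{|w|\leq c'\}$ with $c'<1$.

Let $\chi\colon[0,1]\to[0,1]$ be a smooth function that equals $1$ on $[0,c']$ and vanishes near $1$.
Let $(\psi_t)_{t\in\IR}$ be the flow of the vector field $w\mapsto-\chi(|w|)w$ on $D_j$.
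This flow is radial, so it commutes with the action of $\IF_2\times\IT$.
It satisfies $|\psi_t(w)-w|\leq|t|$ everywhere, and $\psi_t(w)=e^{-t}w$ for $t\geq0$ and $|w|\leq c'$.

Finally, choose an open set $O\supset C$ whose closure is an $A$-base.
Choose smooth functions $\theta_1,\theta_2\colon\Sigma_i\to[0,1]$ with $\theta_1=1$ on $C$, $\theta_2=1$ on $\supp\theta_1$, and $\supp\theta_2\subset O$.

\smallskip
\emph{A homeomorphism with the required properties.}
For $\lambda\in A$ and $\xi\in O$, define a homeomorphism of $D_j$ by
\begin{equation}\label{eq:h}
h_{\lambda\xi}:=\psi_{\theta_2(\xi)\tau(\lambda)}\circ\bigl(\lambda\,\kappa_{\theta_1(\xi)}\,\lambda^{-1}\bigr)^{\iota(\lambda)}.
\end{equation}
Put $h_\zeta:=\id$ for all other $\zeta\in\Sigma_i$.
The formula $h^\circ([\zeta,w]_i):=[\zeta,h_\zeta(w)]_i$ defines a homeomorphism of $M_i$ with compact support.
We extend it by the identity to $M$.

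We claim that for all $s\in S$ and $\zeta\in\Sigma_i$, the map
\[e:=h_{s\zeta}\circ(s\,h_\zeta\,s^{-1})^{-1}\]
moves each point of $D_j$ by at most $3\delta$.
This is clear if $h_\zeta=h_{s\zeta}=\id$.
Otherwise, since \eqref{eq:h} is the identity when $|\lambda|=2N$, we have $\zeta=\lambda\xi$ with $\xi\in O$ and $\lambda,s\lambda\in A$.
Put
\[t:=\theta_2(\xi)\tau(\lambda),\qquad t':=\theta_2(\xi)\tau(s\lambda),\qquad k:=(s\lambda)\,\kappa_{\theta_1(\xi)}\,(s\lambda)^{-1}.\]
Then $|t'-t|\leq\delta$.
As $s$ commutes with the flow, we obtain
\[e=\psi_{t'-t}\circ\bigl(\psi_t\,k^{\iota(s\lambda)-\iota(\lambda)}\,\psi_{-t}\bigr).\]
The first factor moves points by at most $\delta$.
The second factor is the identity unless $\theta_1(\xi)\neq0$ and $\{|\lambda|,|s\lambda|\}=\{N,N+1\}$.
In that case $\theta_2(\xi)=1$, so $t\geq(N-1)\delta$.
Because $s\lambda$ preserves the norm, $k$ is supported in $\{|w|\leq c'\}$.
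Hence the second factor is supported in $\{|w|\leq e^{-t}\}\subset\{|w|<\delta\}$, and it moves points by at most $2\delta$.
The claim follows.

Now $h^\circ\rho(s)(h^\circ)^{-1}$ sends $[\zeta,w]_i$ to $[s\zeta,e(sw)]_i$, and it agrees with $\rho(s)$ outside $M_i$.
By \eqref{eq:delta},
\begin{equation}\label{eq:half}
\dist\bigl(h^\circ\rho(s)(h^\circ)^{-1},\rho(s)\bigr)\leq\varepsilon/2\qquad\text{for all }s\in S.
\end{equation}

\smallskip
\emph{Smoothing.}
The only non-smooth ingredient of \eqref{eq:h} is the action of $\lambda$ on $D_j$ at the origin.
For each $g$ with $|g|\leq N$, Lemma \ref{Lem:model}(i) provides a smooth isotopy $(g_u)_{0\leq u\leq1}$ of $\Sigma_j$ from the identity to $g$.
For $g=1$ we use the constant isotopy.
Given $r_0>0$, take a smooth function $u\colon[0,1]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[r_0,1]$, and put
\[\tilde g(r\eta):=r\,g_{u(r)}(\eta)\qquad(0\leq r<1,\ \eta\in\Sigma_j).\]
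This is a norm-preserving diffeomorphism of $D_j$ that agrees with $g$ on $\{|w|\geq r_0\}$.
For $\lambda=(g,t)$ with $|g|\leq N$, set $\tilde\lambda:=R_t\tilde g$.

Define $h$ in the same way as $h^\circ$, but with $\tilde\lambda\,\kappa_{\theta_1(\xi)}\,\tilde\lambda^{-1}$ in place of $\lambda\,\kappa_{\theta_1(\xi)}\,\lambda^{-1}$ in \eqref{eq:h}.
Since $\Lambda_q$ acts smoothly on $\Sigma_i$, the map $h$ is a diffeomorphism of $M$.
It commutes with $R_{1/q}$, because the construction gives $h_{R_{1/q}\zeta}=R_{1/q}h_\zeta R_{1/q}^{-1}$.
As $r_0\to0$, the maps $\tilde\lambda^{\pm1}$ converge uniformly to $\lambda^{\pm1}$, so $h\to h^\circ$ in $\Homeo(M)$.
By \eqref{eq:half}, $h$ is $(q,\varepsilon)$-admissible when $r_0$ is small.

For $\xi\in C$ we have $h_\xi=\kappa_1$, which proves (a).

To prove (b), note that an arc outside $M_i$ is fixed pointwise.
An arc of length $1/q$ in $M_i$ projects to an arc $I\subset\Sigma_i$ joining some $\zeta$ to $R_{1/q}\zeta$.
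Suppose that $I$ lies in the union of the disjoint compact sets $\lambda\overline O$ $(\lambda\in A)$.
Being connected, it then lies in a single $\lambda\overline O$.
So $\lambda\overline O$ meets $R_{1/q}\lambda\overline O$, which is impossible because $q\geq2$ and $\overline O$ is an $A$-base.
Thus $I$ has a point over which $h$ is the identity, and (b) follows.
\end{proof}

Three applications of Lemma \ref{Lem:move}, alternating between the two charts, bring every circle into a given open set.

\begin{Lem}\label{Lem:spread}
Let $U\subset M$ be a non-empty open set, $q\geq2$, and $\varepsilon>0$.
There is a $(q,\varepsilon)$-admissible $h\in\Diff(M)$ such that $h(\IT x)\cap U\neq\emptyset$ for every $x\in M$.
\end{Lem}
\begin{proof}
Since $M_2$ is dense, there is $\eta_0\in\Sigma_2$ for which the open set $W_0:=\{v\in D_1:[\eta_0,v]_2\in U\}$ is non-empty.
Apply Lemma \ref{Lem:move} with $i=2$ to the base $\{\eta_0\}$ and the set $W_0$.
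We obtain a $(q,\varepsilon)$-admissible map $h_0$ such that $U_1:=h_0^{-1}(U)$ contains $[\{\eta_0\}\times B_1]_2$.
By \eqref{eq:charts}, $U_1$ contains $[\Sigma_1\times\{c\eta_0\}]_1$.
By compactness, it contains $[\Sigma_1\times W_1]_1$ for some non-empty open set $W_1\subset D_2$.

Next apply Lemma \ref{Lem:move} with $i=1$ to the set $W_1$ and a base $C_1$ supplied by Lemma \ref{Lem:base}, using the tolerance given by $(\ast)$ for $h_0$.
We obtain $h_1$ such that $h_0h_1$ is $(q,\varepsilon)$-admissible and
\[U_2:=h_1^{-1}(U_1)\supset[C_1\times B_2]_1.\]
This inclusion has two consequences.
\begin{itemize}
\item The set $U_2$ meets every $\IT$-orbit in $K_1$, because $C_1$ meets every $\IT$-orbit in $\Sigma_1$. As $K_1$ is compact and $U_2$ is open, there is $\ell>0$ such that every $\IT$-orbit in $K_1$ contains an arc of length $\ell$ lying in $U_2$.
\item For any $\xi_1\in C_1$, the set $U_2$ contains $[\Sigma_2\times\{c\xi_1\}]_2$ by \eqref{eq:charts}. Hence it contains $[\Sigma_2\times W_2]_2$ for some non-empty open set $W_2\subset D_1$.
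\end{itemize}

Choose a multiple $q'$ of $q$ with $1/q'\leq\ell$.
Apply Lemma \ref{Lem:move} a third time, with $i=2$ and $q'$ in place of $q$, to the set $W_2$ and a base $C_2$ supplied by Lemma \ref{Lem:base}.
Use the tolerance given by $(\ast)$ for $h_0h_1$.
We obtain $h_2$ such that $h:=h_0h_1h_2$ is $(q,\varepsilon)$-admissible.

If $x\in K_2$, then $\IT x$ meets $[C_2\times B_1]_2$, so $h_2(\IT x)$ meets $U_2$ by (a).
If $x\in K_1$, then $\IT x$ contains an arc of length $1/q'$ lying in $U_2$.
This arc contains a fixed point of $h_2$ by (b), so again $h_2(\IT x)$ meets $U_2$.
Since $M=K_1\cup K_2$ and $h_0h_1(U_2)=U$, the map $h$ has the desired property.
\end{proof}

For a non-empty open set $U\subset M$, put
\[\cO_U:=\Bigl\{(f,\beta)\in\cP:\bigcup_{n\geq0}f^{-n}(U)=M\Bigr\}.\]
This set is open because $M$ is compact.
If a pair $(f,\beta)$ lies in $\cO_U$ for all $U$ in a countable base of the topology of $M$, then $f$ is minimal.
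The following lemma therefore shows that (4) is generic, and finishes the proof of Theorem \ref{Thm:generic}.

\begin{Lem}
For every non-empty open set $U\subset M$, the set $\cO_U$ is dense in $\cP$.
\end{Lem}
\begin{proof}
It is enough to approximate a pair $(HR_{p/q}H^{-1},H\rho H^{-1})$ with $H\in\Diff(M)$, $p\in\IZ$, and $q\geq2$.
Let $h$ be the map given by Lemma \ref{Lem:spread} for $H^{-1}(U)$, $q$, and a small $\varepsilon>0$.
For irrational $\alpha$, consider the member of $\cD$ given by
\[f_\alpha:=(Hh)R_\alpha(Hh)^{-1},\qquad\beta:=(Hh)\rho(Hh)^{-1}.\]
Since $H$ is uniformly continuous, $\beta$ is as close to $H\rho H^{-1}$ as we wish once $\varepsilon$ is small enough.
Fix such an $\varepsilon$ and the corresponding $h$.
As $h$ commutes with $R_{p/q}$, we have $f_\alpha\to HR_{p/q}H^{-1}$ in $\Diff(M)$ when $\alpha\to p/q$.
Every forward orbit of $f_\alpha$ is dense in a circle $Hh(\IT x)$, and each of these circles meets $U$.
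Hence $(f_\alpha,\beta)\in\cO_U$.
\end{proof}

\end{document}
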